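# A short proof of the higher-order Cheeger inequality for signed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atay and Liu proved that the $k$-way Cheeger constant of a signed graph satisfies $\lambda_k/2\le h_k\le Ck^3\sqrt{\lambda_k}$. We give a short, deterministic and self-contained proof, with the stronger upper bound $23k^2\sqrt{\lambda_k}$. We choose unit vectors $f_1,\dots,f_k$ in the span of the first $k$ eigenfunctions so that $\max_i|f_i|$ has the largest possible norm. From each $f_i$ we keep the part that exceeds all the others. One exchange argument shows that none of these parts is small. A separate reduction transfers the recent sharp bound $O(\sqrt{\lambda_k\log(k+1)})$ from unsigned to signed graphs.

## 1. Introduction

### Setting

Consider a finite simple graph with vertex set $V$, edge weights $w_{uv}>0$, edge signs $\sigma_{uv}\in\{\pm1\}$ and degrees $d_u=\sum_{v\sim u}w_{uv}$. Fix positive vertex weights $\mu(u)\ge d_u$. The main case is $\mu=d$.

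For $f:V\to\mathbb R$ and an arbitrarily oriented edge $e=uv$, write
$$
\int f=\sum_{v\in V}\mu(v)f(v),\qquad \|f\|^2=\int f^2,\qquad \nabla f(e)=f(u)-\sigma_{uv}f(v),
$$
$$
\mathcal E(f)=\sum_e w_e|\nabla f(e)|^2,\qquad T(f)=\sum_e w_e|\nabla f(e)|.
$$
Unit vectors and orthogonality refer to this norm, and $x_+=\max\{x,0\}$.

The signed Laplacian
$$
\Delta f(u)=\frac1{\mu(u)}\sum_{v\sim u}w_{uv}\bigl(f(u)-\sigma_{uv}f(v)\bigr)
$$
is self-adjoint with quadratic form $\mathcal E$. Let $\lambda_1\le\dots\le\lambda_{|V|}$ be its eigenvalues.

A *signed set* is a nonzero function $s:V\to\{-1,0,1\}$. Define
$$
\beta(s)=\frac{T(s)}{\|s\|^2},\qquad h_k=\min_{s_1,\dots,s_k}\ \max_i\beta(s_i),
$$
where the minimum is over $k$ signed sets with pairwise disjoint supports.

These are the constants of Atay and Liu [AL]. Indeed, let $s=\mathbf 1_{V_1}-\mathbf 1_{V_2}$ with $V_1,V_2$ disjoint. Then $T(s)$ counts twice the positive edges between $V_1$ and $V_2$, twice the negative edges inside $V_1$ or $V_2$, and once the edges leaving $V_1\cup V_2$. So $\beta(s)$ is their signed bipartiteness ratio $\beta^\sigma(V_1,V_2)$.

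### Known results

The main theorem of [AL] (Theorem 5.1 there) states that, for $\mu=d$ and $1\le k\le|V|$,
$$
\frac{\lambda_k}{2}\le h_k\le Ck^3\sqrt{\lambda_k}. \tag{1}
$$
They give the value $C=3540$. I know of no better dependence on $k$ in the literature for general signed graphs.

For $\sigma\equiv1$, this is the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan [LOT], who also obtained the factor $O(k^2)$. For $\sigma\equiv-1$, it is Liu's higher-order dual Cheeger inequality [Liu]. It was extended to magnetic Laplacians in [LLPP].

These proofs share one scheme. They map the vertices to a sphere or a quotient of a sphere, show that sets of small diameter carry little mass, apply a theorem on random partitions of metric spaces, and merge the cells into $k$ heavy groups. In [AL] the groups are imported from [Liu, §6]. Cut-off functions then give $k$ disjointly supported functions with Rayleigh quotients $O(k^6)\lambda_k$ [AL, Lemma 5.3].

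For unsigned graphs, much stronger bounds are now known.

- A constant fraction of the $k$ sets can be found with conductance $O(\sqrt{\lambda_k\log k})$ [LOT, LRTV].
- As reported in [Li], a book manuscript of Lau (Theorem 7.17) obtains all $k$ sets with conductance $O((\log k)^{3/2}\sqrt{\lambda_k})$, by repeated rounds of cut improvement.
- Li [Li] proved the optimal bound $O(\sqrt{\lambda_k\log(k+1)})$, and reports that Lau obtained it independently. Li's proof combines Gaussian projection, random ball partitions, cut improvement, adaptive spectral projections and a maximal inequality.

### What is new

**Theorem 1.** For every signed graph and every $1\le k\le |V|$,
$$
\frac{\lambda_k}{2}\le h_k\le 16\sqrt2\,k^2\sqrt{\lambda_k}.
$$

Taking $\mu=d$ gives (1), with a smaller exponent and a smaller constant. Taking $\mu\equiv\max_u d_u$ and rescaling gives the non-normalized version [AL, Theorem 5.2].

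The difficulty lies entirely in the following statement.

**Theorem 2.** For every signed graph and every $1\le k\le |V|$, there are nonzero functions $g_1,\dots,g_k$ with pairwise disjoint supports such that
$$
\mathcal E(g_i)\le 256\,k^4\lambda_k\,\|g_i\|^2\qquad(1\le i\le k).
$$

The main contribution is the proof of Theorem 2 in Section 2. It defines the $g_i$ by one formula and rests on one pointwise inequality. It needs no metric on the vertices, no partition theorem, no randomness, no merging and no cut improvement. To my knowledge the argument is new for unsigned graphs too, although better bounds are known there.

Section 3 proves the two standard facts that lead from Theorem 2 to Theorem 1. Sections 2 and 3 use only compactness, Cauchy–Schwarz and the min–max principle.

Section 4 is a complement and is not used in the proof of Theorem 1. It reduces the signed problem to the unsigned one, so that Li's optimal bound extends to signed graphs.

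## 2. Proof of Theorem 2

For $k=1$, take a first eigenfunction. Assume $k\ge2$ and put
$$
t=(2k)^{-1/2}.
$$
Let $U$ be the span of orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$. Then $\dim U=k$, and $\mathcal E(f)\le\lambda_k$ for every unit vector $f\in U$.

We first show that $k-1$ unit vectors cannot come close to dominating all unit vectors of $U$.

**Lemma 3.** Let $f_1,\dots,f_{k-1}\in U$ be unit vectors, and let $m=\max_j|f_j|$ pointwise. Then some unit vector $p\in U$ satisfies
$$
\int(p^2-m^2)_+\ge \frac{t^3}{2}.
$$

*Proof.* Take a unit vector $q\in U$ orthogonal to every $f_j$. Let $P$ be the list of the $2(k-1)$ unit vectors
$$
\frac{f_j\pm tq}{\sqrt{1+t^2}}.
$$
We claim that at every vertex
$$
q^2\le t^2m^2+(q^2-m^2)_++\frac{1+t^2}{t}\sum_{p\in P}(p^2-m^2)_+. \tag{2}
$$

This is clear at a vertex where $|q|\le tm$. At any other vertex, choose $j$ and the sign so that $|f_j\pm tq|=m+t|q|$ there. The corresponding $p\in P$ satisfies
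$$
(1+t^2)(p^2-m^2)=2tm|q|+t^2q^2-t^2m^2\ge tm|q|,
$$
because $|q|>tm$. So the last term of (2) is at least $m|q|$. Since $m|q|\ge\min\{q^2,m^2\}=q^2-(q^2-m^2)_+$, this proves (2).

Let $\delta$ be the largest value of $\int(p^2-m^2)_+$ over $p\in P$ and $p=q$. Integrate (2), using $\int m^2\le\sum_j\|f_j\|^2<k$ and $2(k-1)(1+t^2)\le 2k-1$. We get
$$
1\le\frac12+\delta+\frac{2k-1}{t}\,\delta\le\frac12+\frac{2k}{t}\,\delta=\frac12+\frac{\delta}{t^3}.\qquad\square
$$

**The construction.** By compactness, there are unit vectors $f_1,\dots,f_k\in U$ that maximize
$$
\Phi(f_1,\dots,f_k)=\int\max_i f_i^2 .
$$
They are not required to be orthogonal. Define
$$
m_i=\max_{j\ne i}|f_j|,\qquad g_i=\operatorname{sgn}(f_i)\,\bigl(|f_i|-m_i\bigr)_+ .
$$
If $g_i(v)\ne0$, then $|f_i(v)|>|f_j(v)|$ for all $j\ne i$. So the $g_i$ have disjoint supports.

**The norms are large.** For each $i$,
$$
\Phi=\int m_i^2+\int(f_i^2-m_i^2)_+,
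$$
and $m_i$ does not depend on $f_i$. Apply Lemma 3 to the vectors $f_j$ with $j\ne i$. Replacing $f_i$ by the resulting vector $p$ cannot increase $\Phi$, so the second integral is at least $t^3/2$. Since $m_i\le|f_i|$ on the support of $g_i$,
$$
\frac{t^3}{2}\le\int(f_i^2-m_i^2)_+=\int|g_i|\,(|f_i|+m_i)\le2\int|g_i||f_i|\le2\|g_i\|.
$$
Hence
$$
\|g_i\|^2\ge\frac{t^6}{16}=\frac1{128k^3}. \tag{3}
$$

**The energies are small.** The function $\psi(x,a)=\operatorname{sgn}(x)(|x|-a)_+$ on $\mathbb R\times[0,\infty)$ is odd in $x$ and $1$-Lipschitz in each variable. Also, $\bigl||f_j(u)|-|f_j(v)|\bigr|\le|\nabla f_j(e)|$ on every edge $e=uv$. Therefore
$$
\begin{aligned}
|\nabla g_i(e)|&=\bigl|\psi(f_i(u),m_i(u))-\psi(\sigma_{uv}f_i(v),m_i(v))\bigr|\\
&\le|\nabla f_i(e)|+|m_i(u)-m_i(v)|\\
&\le|\nabla f_i(e)|+\max_{j\ne i}|\nabla f_j(e)|.
\end{aligned}
$$
Thus $|\nabla g_i(e)|^2\le2\sum_{j=1}^k|\nabla f_j(e)|^2$. Summing over the edges with their weights gives
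$$
\mathcal E(g_i)\le2\sum_{j=1}^k\mathcal E(f_j)\le2k\lambda_k. \tag{4}
$$

Inequalities (3) and (4) prove Theorem 2. $\square$

## 3. Proof of Theorem 1

Both steps in this section are standard. The first is Trevisan's threshold rounding [Tr], which is also used in [AL].

**Lemma 4.** Let $f\ne0$. For $r>0$ put $y_r=\operatorname{sgn}(f)\,\mathbf 1_{\{f^2>r\}}$. Then
$$
\int_0^\infty T(y_r)\,dr\le\sqrt{2\mathcal E(f)}\,\|f\|. \tag{5}
$$
Consequently, some nonzero $y_r$ satisfies $\beta(y_r)\le\sqrt{2\mathcal E(f)}/\|f\|$.

*Proof.* For an edge $e=uv$, put $a=f(u)$ and $b=\sigma_{uv}f(v)$. The integral $\int_0^\infty|\nabla y_r(e)|\,dr$ equals $|a^2-b^2|$ if $ab\ge0$, and $a^2+b^2$ otherwise. In both cases it is at most $|a-b|(|a|+|b|)$. Now (5) follows from Cauchy–Schwarz and
$$
\sum_{e=uv}w_e\bigl(|f(u)|+|f(v)|\bigr)^2\le2\sum_ud_uf(u)^2\le2\|f\|^2.
$$
The last assertion follows by comparing (5) with $\int_0^\infty\|y_r\|^2\,dr=\|f\|^2$. $\square$

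**Upper bound.** Apply Lemma 4 to each function $g_i$ of Theorem 2. This gives $k$ signed sets with disjoint supports, each with
$$
\beta\le\sqrt{512\,k^4\lambda_k}=16\sqrt2\,k^2\sqrt{\lambda_k}.
$$

**Lower bound.** Let $s_1,\dots,s_k$ attain $h_k$, and let $f=\sum_ic_is_i$. The supports are disjoint, so $\sum_i|\nabla s_i(e)|\le2$ on every edge. Cauchy–Schwarz gives $|\nabla f(e)|^2\le2\sum_ic_i^2|\nabla s_i(e)|$. Hence
$$
\mathcal E(f)\le2\sum_ic_i^2\,T(s_i)\le2h_k\sum_ic_i^2\|s_i\|^2=2h_k\|f\|^2.
$$
These functions $f$ form a $k$-dimensional space, so $\lambda_k\le2h_k$ by the min–max principle. This completes the proof of Theorem 1, and hence of (1). $\square$

### Remarks

**An algorithm.** A global maximizer of $\Phi$ is not needed. Start from any $k$ unit vectors of $U$. While some $i$ has $\int(f_i^2-m_i^2)_+<t^3/4$, replace $f_i$ by the best of the $2k-1$ candidates in the proof of Lemma 3. Each exchange raises $\Phi$ by at least $t^3/4$, and $0\le\Phi\le k$. So the process stops after $O(k^{5/2})$ exchanges. Thresholding the resulting $g_i$ gives $k$ disjoint signed sets with $\beta\le32\sqrt2\,k^2\sqrt{\lambda_k}$.

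**Related ideas.** Maximizing $\Phi$ amounts to fitting $k$ lines through the origin to the spectral embedding. It is a relative of the $k$-means step in spectral clustering [NJW], and single exchanges are the usual move in local search for such objectives. Assigning each vertex to the largest of several functions appears in [LRTV], where the functions are random. Froyland and Rock [FR] obtain disjoint supports by soft thresholding combinations of eigenfunctions at a constant level. The new point here is that the extremal choice, together with Lemma 3, makes all $k$ thresholded functions large at once.

## 4. Complement: the optimal dependence on $k$

Let $H$ be an unsigned weighted graph with positive degrees. Loops are allowed and count once in the degree. Let $\lambda_k(H)$ be the $k$th eigenvalue of its normalized Laplacian. Let $\varphi_k(H)$ be the minimum, over $k$ disjoint nonempty vertex sets $A_i$, of $\max_i w_H(A_i,A_i^c)/\operatorname{vol}_H(A_i)$.

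**Proposition 5.** For every signed graph with $\lambda_k>0$, there is such an unsigned graph $H$, with at least $k$ vertices, for which
$$
\lambda_k(H)\le2\lambda_k\qquad\text{and}\qquad h_k\le2\sqrt{2\lambda_k}+2\varphi_k(H).
$$

The minimization below, and Step 2, are signed versions of the cut improvement in [Li, §3], which is credited there to Lau's manuscript.

*Proof.* Put $\tau=2\sqrt{2\lambda_k}$. Choose $s:V\to\{-1,0,1\}$, possibly zero, to minimize
$$
J(s)=T(s)-\tau\|s\|^2.
$$
Let $S$ be the support of $s$. The graph $H$ has vertex set $S$ and keeps the edges $e$ inside $S$ with $\nabla s(e)=0$. Add loops so that each $v\in S$ has degree $\mu(v)$.

*Step 1: the eigenvalue.* Let $y:V\to\{-1,0,1\}$ and $z=y\mathbf 1_{V\setminus S}$. The sum $|\nabla(s+z)(e)|+|\nabla(s-z)(e)|$ equals $2|\nabla y(e)|$ if $e$ has no endpoint in $S$, and $2|\nabla s(e)|$ otherwise. For edges leaving $S$, this is the identity $|1+c|+|1-c|=2$ for $|c|\le1$. Therefore
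$$
0\le J(s+z)+J(s-z)-2J(s)\le2T(y)-2\tau\|z\|^2.
$$

Let $f\neq0$ lie in the span $U$ of the first $k$ eigenfunctions. Apply the last inequality to its threshold functions $y=y_r$ and integrate over $r$. By (5),
$$
\tau\|f\mathbf 1_{V\setminus S}\|^2\le\sqrt{2\lambda_k}\,\|f\|^2,
\qquad\text{so}\qquad \|sf\|^2\ge\tfrac12\|f\|^2.
$$
Thus the functions $(sf)|_S$ with $f\in U$ form a $k$-dimensional space, and $|S|\ge k$.

On a non-loop edge $e=uv$ of $H$ we have $s(u)=\sigma_{uv}s(v)$, and so $|(sf)(u)-(sf)(v)|=|\nabla f(e)|$. The energy of $sf$ in $H$ is therefore at most $\lambda_k\|f\|^2\le2\lambda_k\|sf\|^2$. Hence $\lambda_k(H)\le2\lambda_k$.

*Step 2: the sets.* For nonempty $A\subseteq S$, checking each edge gives
$$
T(s\mathbf 1_A)+T(s\mathbf 1_{S\setminus A})=T(s)+2w_H(A,S\setminus A).
$$
Minimality of $J(s)$ gives $T(s\mathbf 1_{S\setminus A})\ge T(s)-\tau\operatorname{vol}_H(A)$. Therefore
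$$
\beta(s\mathbf 1_A)\le\tau+\frac{2w_H(A,S\setminus A)}{\operatorname{vol}_H(A)}.
$$
Apply this to $k$ disjoint sets attaining $\varphi_k(H)$. $\square$

Theorem 1.1 of the preprint [Li] states that $\varphi_k(H)\le C\sqrt{\lambda_k(H)\log(k+1)}$ for every such $H$ and every $1\le k\le|V(H)|$, with $C$ absolute. Combining it with Proposition 5, and using Theorem 1 when $\lambda_k=0$, gives the following. It is the only result here that depends on [Li].

**Corollary 6.** There is an absolute constant $C'$ such that every signed graph satisfies
$$
h_k\le C'\sqrt{\lambda_k\log(k+1)}\qquad(1\le k\le|V|).
$$

The logarithmic factor is optimal already for $\sigma\equiv1$, by the noisy hypercube example in [LOT, §4.4] and [Li], with loops absorbed into $\mu$.
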